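\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{definition}[defin]{Definition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{corollary}[defin]{Corollary}
\newtheorem{remark}[defin]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ta}{\tilde a}
\newcommand{\ha}{\hat a}
\newcommand{\pbar}{\bar p}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\logdet}{logdet}
\DeclareMathOperator{\Diag}{Diag}

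\title{The volumetric cutting plane method\\ without deleting constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We analyze the plainest form of Vaidya's cutting plane method: query the volumetric center, add a cut through it, and never delete a constraint. We show that it finds a point of a convex set in $[0,1]^n$ that contains a ball of radius $\eps$ with $O(n^2\log^2(n/\eps))$ calls to a separation oracle. Earlier polynomial bounds for the method rely on deleting constraints. We also show that Vaidya's near-linear bound fails without deletion. The method can need $\Omega(n\log^{4/3}(1/\eps))$ calls in every dimension $n\geq 2$, and $\Omega((n\log(1/\eps))^{6/5})$ calls when $\log(1/\eps)\leq n^{2/3}$. Both results extend to the centers defined by $\ell_p$-Lewis weights. The resulting method is polynomial for every fixed $p>0$, and for fixed $p\geq2$ its worst-case number of calls is $(n\log(1/\eps))^{1+\Theta(1/p)}$.
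\end{abstract}

\section{Introduction}

In the \emph{convex feasibility problem} we seek a point of a convex set $\C\subseteq[0,1]^n$ that contains a Euclidean ball of radius $\eps$. The set is given by a \emph{separation oracle}. On input $x$, the oracle either reports that $x\in\C$ or returns a vector $g\neq0$ such that $g^\top(x'-x)\geq0$ for all $x'\in\C$. Convex minimization and many problems in combinatorial optimization reduce to this problem~\cite{NY83,LSW15}.

A cutting plane method maintains a polytope $P\supseteq\C$, queries a center of $P$, and adds the returned inequality. In an \emph{interior point} cutting plane method, the center is the minimizer of a barrier. Let $P$ be given by $m$ inequalities $s_i(x):=a_i^\top x-c_i\geq0$, and let $A_x$ be the matrix with rows $a_i^\top/s_i(x)$. The \emph{analytic center} minimizes $-\sum_i\ln s_i(x)$. The \emph{volumetric center} of Vaidya~\cite{Vai96} minimizes $\frac12\logdet(A_x^\top A_x)$. The latter belongs to the following family.

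\begin{definition}[$\ell_p$-Lewis center]\label{def:center}
For $p\in(0,\infty)$, a point $x$ in the interior of $P$, and a positive definite matrix $M$, let
\begin{equation}\label{eq:potential}
\F(x,M):=-\frac12\logdet M+\frac1p\sum_{i\in[m]}\left(\frac{\sqrt{a_i^\top Ma_i}}{s_i(x)}\right)^{p}
\qquad\text{and}\qquad
\phi(x):=\min_{M\succ0}\F(x,M).
\end{equation}
The \emph{$\ell_p$-Lewis center} of the system of inequalities is the minimizer of $\phi$.
\end{definition}

Let $w$ be the $\ell_p$-Lewis weights of $A_x$~\cite{Lew78,CP15} and let $W=\Diag(w)$. Then $\phi(x)=\frac12\logdet(A_x^\top W^{1-2/p}A_x)+n/p$. Up to an additive constant, $\phi$ is therefore the barrier of Lee and Sidford~\cite{LS19}, and for $p=2$ it is the volumetric barrier. Formally, the limit $p\to0$ gives the analytic center, and the limit $p\to\infty$ gives the center of the largest inscribed ellipsoid.

For finite $p$ these centers depend on the list of inequalities and not only on the set $P$. Old cuts keep acting on the center after they have become redundant. The known polynomial interior point cutting plane methods avoid this effect by deleting constraints that look unimportant. In this paper we ask whether that step is needed:
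\begin{center}
\emph{Is the volumetric cutting plane method polynomial if no constraint is ever deleted?\\ If so, does it keep its near-linear oracle complexity?}
\end{center}
We answer the first question positively and the second negatively.

\subsection{Prior work}

We write $L:=\ln(1/\eps)$. Every deterministic method needs $\Omega(nL)$ oracle calls in the worst case~\cite{NY83}. Two classical methods, the center of gravity method~\cite{Lev65} and the method of inscribed ellipsoids~\cite{TKE88}, converge linearly and keep all cuts. Their centers depend only on the set $P$, so redundant inequalities play no role in their analysis.

Vaidya~\cite{Vai96} obtained $O(n\log(n/\eps))$ calls using volumetric centers. His method backs each cut away from the query point, and it deletes a constraint when its leverage score falls below a fixed constant. Deletion keeps $m=O(n)$ and makes the Hessian of the barrier comparable to $A_x^\top A_x$. This comparison is what gives constant progress per cut. Anstreicher~\cite{Ans97,Ans98} simplified the method and showed that cuts may pass through the query point, still with deletion. The faster methods of Lee, Sidford, and Wong~\cite{LSW15} and of Jiang, Lee, Song, and Wong~\cite{JLSW20} also delete constraints.

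For analytic centers, Atkinson and Vaidya~\cite{AV95} gave a method that deletes constraints and makes $O(n\log^2(n/\eps))$ calls. Methods that keep all cuts were analyzed by Goffin, Luo, and Ye~\cite{GLY96} and by Nesterov~\cite{Nes95}. Their bounds are polynomial in $1/\eps$ rather than in $\log(1/\eps)$. This contrast raises the question whether deletion is necessary for a polynomial interior point cutting plane method; see~\cite{GV02,Mit03} for surveys of the area. We know of no earlier polynomial upper bound, and no lower bound beyond $\Omega(nL)$, for the volumetric method without deletion.

\subsection{Our results}

We study Algorithm~\ref{alg:main}. Let $T_p(n,\eps)$ be the largest number of cuts that it makes, over all sets $\C$ and all valid oracles. Throughout we assume $L\geq1$. Table~\ref{tab:summary} compares our bounds with earlier ones.

\begin{algorithm}[ht]
\DontPrintSemicolon
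\caption{Cutting plane method without deletion ($p=2$ is the volumetric method)}\label{alg:main}
\KwIn{$p>0$ and a separation oracle for $\C\subseteq[0,1]^n$}
Start with the $2n$ inequalities $0\leq x_j\leq1$.\;
Query the $\ell_p$-Lewis center $x$ of the current system. If $x\in\C$, return $x$.\label{line:query}\;
Otherwise append the inequality $g^\top(x'-x)\geq0$ given by the oracle, and go to Line~\ref{line:query}.\;
\end{algorithm}

\begin{table}[ht]
\small\centering
\begin{tabular}{llll}
\hline
Center & Deletion & Oracle calls & Reference\\ \hline\hline
analytic & yes & $O(n\log^2(n/\eps))$ & \cite{AV95}\\ \hline
analytic & no & $\widetilde O(n^2/\eps^2)$ & \cite{GLY96}\\ \hline
volumetric & yes & $O(n\log(n/\eps))$ & \cite{Vai96,Ans98}\\ \hline
volumetric & no & $O(n^2\log^2(n/\eps))$ & Theorem~\ref{thm:upper}\\ \hline
volumetric & no & $\Omega(nL^{4/3})$ & Theorem~\ref{thm:lower-accuracy}\\ \hline
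volumetric & no & $\Omega((nL)^{6/5})$ if $L\leq n^{2/3}$ & Theorem~\ref{thm:lower-dimension}\\ \hline
$\ell_p$-Lewis, $p\geq\ln(enL)$ & no & $O(nL)$ & Corollary~\ref{cor:main}\\ \hline
\end{tabular}
\caption{Worst-case oracle complexity of interior point cutting plane methods, with $L=\ln(1/\eps)$.}
\label{tab:summary}
\end{table}

Our first result is that the method is polynomial for every fixed $p>0$.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
For every $p>0$,
\[
T_p(n,\eps)\leq\Big(Cn\Big(L+\frac{\ln n}{p}\Big)\Big)^{1+2/p},
\]
where $C$ is an absolute constant for $p\geq1$ and depends only on $p$ for $p<1$. In particular, $T_2(n,\eps)=O(n^2\log^2(n/\eps))$.
\end{restatable}

The bound also holds for deep cuts, and for centers computed only to inverse polynomial accuracy in the value of $\phi$ (Remark~\ref{rem:inexact}). Next we show that no fixed $p\geq2$ gives the optimal dependence on the accuracy or on the dimension. Both lower bounds are for exact centers.

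\begin{restatable}{theorem}{thmaccuracy}\label{thm:lower-accuracy}
For every $p\geq2$ there are $c_p,\eps_p>0$ such that, for all $n\geq2$ and $\eps\leq\eps_p$,
\[
T_p(n,\eps)\geq c_p\,nL^{1+\frac1{p+1}}.
\]
\end{restatable}

\begin{restatable}{theorem}{thmdimension}\label{thm:lower-dimension}
For every $p\geq2$ there are $c_p,\eps_p>0$ such that, for all $n\geq2$ and $\eps\leq\eps_p$ with $L\leq n^{p^2/(2p+2)}$,
\[
T_p(n,\eps)\geq c_p\,(nL)^{1+\frac{p}{p^2+2p+2}}.
\]
\end{restatable}

For example, for a small constant $\eps$ the volumetric method makes $O(n\log n)$ calls with deletion, and can make $\Omega(n^{6/5})$ calls without it. Together, the three theorems determine the excess exponent over the optimal bound $nL$ up to a constant factor.

\begin{restatable}{corollary}{cormain}\label{cor:main}
For $p\geq2$, $n\geq2$, and $\eps\leq\eps_p$,
\[
c_p\,(nL)^{1+\frac1{4p}}\leq T_p(n,\eps)\leq C\,(nL)^{1+\frac4p},
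\]
where $C$ is an absolute constant. Moreover, for all $n$ and $\eps$, if $p\geq\ln(enL)$ then $T_p(n,\eps)=O(nL)$.
\end{restatable}

We do not determine the exact exponent for any fixed $p$. We count only oracle calls, and we do not analyze the arithmetic cost of updating the center.

\subsection{Approach}

For the upper bound we follow Vaidya~\cite{Vai96} and track the minimum value of the barrier. The ball inside $\C$ limits its total increase to about $nL$. The task is to show that every cut gives a definite increase although most constraints may have tiny weight.

To do so, we minimize $\F$ over $x$ and $M$ jointly. As a function of $M$, $\F$ is, up to scaling, the matrix potential of Gribling, Sidford, and Zhang~\cite{GSZ26}, a penalized form of a convex program of Cohen and Peng~\cite{CP15}. For $p>2$, they use its strong convexity relative to $-\logdet$ to show that a small objective gap forces $M$ to be spectrally close to the optimum. We need a statement of this kind in both variables and for all $p>0$. We obtain it from an identity that writes the gap at any pair $(x',N)$ as a sum of nonnegative divergences (Lemma~\ref{lem:identity}). After a cut, one of three things happens: $N$ shrinks in some direction, $x'$ moves far from the old center, or the term of the new constraint is large. Each raises the minimum by $\Omega(m^{-2/(p+2)})$. The exponent is less than one, so these increases add up to a power of the number of cuts.

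For the lower bounds we read the optimality condition in $x$ as a balance of forces. If a constraint is repeated $\mu$ times, then a parallel cut at relative distance $\delta$ has weight about $\delta^{-p}/\mu$ and exerts a force of about $\delta^{-(p+1)}/\mu$. Hence a cut moves the center toward the repeated constraint by only about $\mu^{-1/(p+1)}$. Redundant constraints are known to slow down interior point methods for linear programming~\cite{DNT08}. Here the adversary cannot insert them, because every cut must pass through the current center. It uses cuts of the form $z\leq\tau y$ instead. As $z$ decreases, the older ones turn into near copies of the constraint $y\geq0$.

In the plane, this builds $\Omega(L)$ copies, and the adversary then pushes the center slowly toward them. In high dimension, the adversary takes $z$ to be the mean of a large block of coordinates, and it reuses the same variables $y$ with many different blocks. The copies accumulate, and the number of cuts becomes superlinear in $n$.

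\subsection{Preliminaries: paper organization and notation}

Section~\ref{sec:potential} establishes the properties of $\F$ that we use. Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:lower} proves the lower bounds and Corollary~\ref{cor:main}. Appendix~\ref{app:technical} contains a few scalar inequalities.

\paragraph{General notation.}
We write $[m]=\{1,\dots,m\}$ and $\pbar:=\min\{p,1\}$. The Euclidean norm is $|\cdot|$, and $\|a\|_M:=\sqrt{a^\top Ma}$ for $M\succ0$. For $u>-1$ we let $\omega(u):=u-\ln(1+u)\geq0$. Every system of inequalities that we consider has nonzero normals and defines a bounded polytope with nonempty interior.

\paragraph{Weight notation.}
Given a pair $(x,M)$, the \emph{row} of constraint $i$ is $\ta_i:=a_i/s_i(x)$, and its \emph{weight} is $w_i:=\|\ta_i\|_M^p$. For a set $S$ of constraints, $w(S):=\sum_{i\in S}w_i$. The box constraints $x_j\geq0$ and $x_j\leq1$ are the \emph{lower} and \emph{upper face} of coordinate $j$.

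\section{Properties of the joint potential}\label{sec:potential}

In this section we derive the optimality conditions for $\F$ and bound how fast $\F$ grows away from its minimizer. We call a pair $(x,M)$ \emph{stationary} if
\begin{equation}\label{eq:stationary}
\sum_{i\in[m]}w_i\ta_i=0
\qquad\text{and}\qquad
M^{-1}=\sum_{i\in[m]}w_i^{1-2/p}\,\ta_i\ta_i^\top .
\end{equation}

\begin{lemma}\label{lem:existence}
$\F$ attains its minimum, and every minimizer is stationary.
\end{lemma}

\begin{proof}
The slacks are bounded on $P$ and the normals span $\R^n$. Hence $\F(x,M)\geq-\frac n2\ln\lambda_{\max}(M)+c\,\lambda_{\max}(M)^{p/2}$ for some $c>0$. On a sublevel set of $\F$, it follows in turn that $\lambda_{\max}(M)$ is bounded above, that $\det M$ is bounded below, and that every slack is bounded below. Sublevel sets are therefore compact. Setting the derivatives in $x$ and $M$ to zero gives~\eqref{eq:stationary}.
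\end{proof}

Rescaling an inequality does not change $\F$, and an affine change of variables changes it by a constant. At a stationary pair we may therefore pass to \emph{normalized coordinates}, in which $x=0$, $M=I$, and $s_i(x)=1$ for all $i$. With $\ha_i:=a_i/|a_i|$ we then have
\begin{equation}\label{eq:normalized}
|a_i|=w_i^{1/p},\qquad\sum_{i}w_ia_i=0,\qquad\sum_{i}w_i\ha_i\ha_i^\top=I .
\end{equation}

\begin{lemma}\label{lem:weights}
At a stationary pair the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item $w([m])=n$. If the normals of the constraints in $S$ lie in a subspace of dimension $r$, then $w(S)\leq r$. In particular, $w_i\leq1$.
\item For every $\xi\neq0$ we have $\sum_iw_i\cos^2\vartheta_i=1$, where $\vartheta_i$ is the angle between $a_i$ and $\xi$ in the inner product defined by $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the trace of the last identity in~\eqref{eq:normalized} against $I$, against the orthogonal projection onto the subspace, and against $\xi\xi^\top/|\xi|^2$.
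\end{proof}

The next lemma gives an exact formula for the gap. The nonnegativity of its last group of terms is the determinant inequality behind Ball's form of the Brascamp--Lieb inequality~\cite{Bal89}.

\begin{lemma}\label{lem:identity}
Use normalized coordinates at a stationary pair. Let $h$ be in the interior of $P$, and let $N\succ0$ have eigenvalues $\lambda_j$ and orthonormal eigenvectors $f_j$. Set $u_i:=a_i^\top h$, $t_i:=\|\ha_i\|_N$, and $r_i:=t_i/(1+u_i)$. Then
\begin{equation}\label{eq:identity}
\F(h,N)-\F(0,I)=\sum_{i\in[m]}w_i\bigg[\omega(u_i)+\frac1p\,\omega(r_i^p-1)+\frac12\sum_{j\in[n]}(\ha_i^\top f_j)^2\,\omega\Big(\frac{\lambda_j}{t_i^2}-1\Big)\bigg].
\end{equation}
\end{lemma}

\begin{proof}
The left side equals $-\frac12\logdet N+\frac1p\sum_iw_i(r_i^p-1)$. By the definition of $\omega$,
\[
\frac{r_i^p-1}{p}=\frac1p\,\omega(r_i^p-1)+\ln r_i=\frac1p\,\omega(r_i^p-1)+\omega(u_i)-u_i+\ln t_i .
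\]
By~\eqref{eq:normalized} we have $\sum_iw_iu_i=0$ and $\logdet N=\sum_iw_i\sum_j(\ha_i^\top f_j)^2\ln\lambda_j$. Finally, $\sum_j(\ha_i^\top f_j)^2=1$ and $\sum_j(\ha_i^\top f_j)^2\lambda_j=t_i^2$, so
\[
\ln t_i^2-\sum_j(\ha_i^\top f_j)^2\ln\lambda_j=\sum_j(\ha_i^\top f_j)^2\,\omega\Big(\frac{\lambda_j}{t_i^2}-1\Big).
\]
Combining these equations gives~\eqref{eq:identity}.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $(x,M)$ be stationary, and let $\Delta:=\F(x',N)-\F(x,M)$ for some pair $(x',N)$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Delta\geq\frac12\,\omega\big((2m)^{-1/p}\,\|x'-x\|_{M^{-1}}\big)$.
\item If $N\not\succeq M/64$, then $\Delta\geq\pbar/6$.
\item $(x,M)$ is the unique minimizer of $\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use normalized coordinates and the notation of Lemma~\ref{lem:identity}, with $h=x'$. All terms in~\eqref{eq:identity} are nonnegative.

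For (i), assume $h\neq0$ and let $\pi_i:=w_i(\ha_i^\top h)^2/|h|^2$. Then $\sum_i\pi_i=1$ and $\pi_i\leq w_i$. Hence the constraints with $w_i\geq1/(2m)$ carry at least half of the mass of $\pi$. Since $|u_i|=w_i^{1/p}|\ha_i^\top h|$, parts (i) and (ii) of Lemma~\ref{lem:omega} give
\[
\Delta\geq\sum_iw_i\,\omega(|u_i|)\geq\sum_i\pi_i\,\omega\big(w_i^{1/p}|h|\big)\geq\frac12\,\omega\big((2m)^{-1/p}|h|\big).
\]

For (ii), pick $j$ with $\sqrt{\lambda_j}<1/8$. For every $i$,
\[
\sqrt{\lambda_j}=(1+u_i)\cdot r_i\cdot\frac{\sqrt{\lambda_j}}{t_i},
\]
so one of the three factors is at most $1/2$. Apply Lemma~\ref{lem:omega}(iv) to that factor, with exponent $1$, $p$, or $2$, respectively. In each case the $i$th bracket in~\eqref{eq:identity} is at least $\frac{\pbar}{6}(\ha_i^\top f_j)^2$. The claim follows from $\sum_iw_i(\ha_i^\top f_j)^2=1$.

For (iii), we know that $\Delta\geq0$. If $\Delta=0$, then $h=0$ by (i), and $r_i=1$ and thus $t_i=1$ for all $i$. Every $f_j$ has a nonzero inner product with some $\ha_i$, so $\lambda_j=1$ for all $j$.
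\end{proof}

In particular, the $\ell_p$-Lewis center exists and is unique.

\section{A polynomial upper bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We write $\phi^*$ for the minimum of $\phi$, and we set
\[
\gamma(m):=2^{-13}\,\pbar\,(2m)^{-2/(p+2)} .
\]

\thmupper*

The main step is a lower bound on the progress made by one cut.

\begin{lemma}\label{lem:gain}
Consider a system of $m$ inequalities and a point $\tilde x$ with $\phi(\tilde x)\leq\phi^*+\gamma(m)$. Appending an inequality $g^\top(x'-\tilde x)\geq\beta$ with $\beta\geq0$ increases $\phi^*$ by at least $\gamma(m)$.
\end{lemma}

\begin{proof}
Let $(x,M)$ minimize the old potential $\F$, and let $\rho:=\frac1{32}(2m)^{2/(p(p+2))}$. Then $(2m)^{-1/p}\rho=\frac1{32}(2m)^{-1/(p+2)}$. By Proposition~\ref{prop:growth}(i) and Lemma~\ref{lem:omega}(iii), every pair $(x',N)$ with $\|x'-x\|_{M^{-1}}\geq\rho$ satisfies
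\begin{equation}\label{eq:far}
\F(x',N)-\phi^*\geq\frac1{6144}(2m)^{-2/(p+2)}>\gamma(m).
\end{equation}
In particular, $\|\tilde x-x\|_{M^{-1}}<\rho$.

Now let $x'$ be in the interior of the new polytope and let $N\succ0$. The new potential at $(x',N)$ equals
\[
\F(x',N)+\frac1p\left(\frac{\|g\|_N}{g^\top(x'-\tilde x)-\beta}\right)^p .
\]
If $\|x'-x\|_{M^{-1}}\geq\rho$ or $N\not\succeq M/64$, then the first term is at least $\phi^*+\gamma(m)$, by~\eqref{eq:far} or Proposition~\ref{prop:growth}(ii). Otherwise $\|g\|_N\geq\|g\|_M/8$ and $g^\top(x'-\tilde x)\leq2\rho\|g\|_M$. The first term is then at least $\phi^*$, and the second is at least
\[
\frac1p(16\rho)^{-p}=\frac{2^p}{p}(2m)^{-2/(p+2)}\geq\gamma(m). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For the initial box, the pair $x=\frac12\ones$, $M=2^{-2-2/p}I$ is stationary, with all weights equal to $\frac12$. So initially $\phi^*\geq n/p$.

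Suppose that $T$ cuts have been made, and let $m=2n+T$. The center $x^\circ$ of the ball in $\C$ satisfies $s_i(x^\circ)\geq\eps|a_i|$ for all $i$. Evaluating $\F$ at $x^\circ$ and $M=\eps^2(n/m)^{2/p}I$ gives
\[
\phi^*\leq nL+\frac np\ln\frac mn+\frac np .
\]
Since $\gamma$ is decreasing, Lemma~\ref{lem:gain} yields $T\gamma(m)\leq nL+\frac np\ln\frac mn$. We may assume $T\geq2n$, so that $m\leq2T$. Then
\[
T^{p/(p+2)}\leq\frac{2^{15}}{\pbar}\,n\Big(L+\frac{\ln(2T)}{p}\Big).
\]
Write $T=(nu)^{1+2/p}$. The inequality becomes
\[
u\leq\frac{2^{15}}{\pbar}\Big(L+\frac{\ln2}{p}+\frac{1+2/p}{p}\ln(nu)\Big).
\]
As $L\geq1$, this implies $u\leq C(L+\frac1p\ln n)$, with $C$ as in the statement.
\end{proof}

\begin{remark}\label{rem:inexact}
The proof uses the query points only through Lemma~\ref{lem:gain}. So Theorem~\ref{thm:upper} still holds if each query is any point with $\phi(\tilde x)\leq\phi^*+\gamma(m)$, and if the oracle returns deep cuts. For the volumetric barrier, the required accuracy is $\Theta(1/\sqrt m)$.
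\end{remark}

\section{Lower bounds}\label{sec:lower}

In this section we fix $p\geq2$ and construct long runs of Algorithm~\ref{alg:main}. Section~\ref{sec:cuts} describes the cuts that the adversary uses. Section~\ref{sec:accuracy} proves Theorem~\ref{thm:lower-accuracy}, and Section~\ref{sec:dimension} proves Theorem~\ref{thm:lower-dimension}. Unless we say otherwise, all quantities are evaluated at the current minimizer $(x,M)$ of $\F$, and $\|\cdot\|$ means $\|\cdot\|_M$.

\subsection{Ratio cuts and level cuts}\label{sec:cuts}

The adversary may choose its cuts first and the set $\C$ afterwards.

\begin{lemma}\label{lem:adversary}
Suppose that $T$ cuts are appended to the box, each passing through the current $\ell_p$-Lewis center. If the final polytope contains a cube of side greater than $2\eps$, then $T_p(n,\eps)\geq T$.
\end{lemma}

\begin{proof}
Let $\C$ be a closed ball of radius $\eps$ in the interior of the final polytope. Each query lies on the hyperplane of its own cut, so it is not in $\C$. The queries are distinct and every cut is valid for $\C$. Hence the answers are those of a separation oracle for $\C$.
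\end{proof}

Let $y$ be a coordinate, and let $z$ be another coordinate or the mean of a block of other coordinates. A \emph{ratio cut} is the inequality $\tau y-z\geq0$, where $\tau$ is the value of $z/y$ at the center when the cut is made. A \emph{level cut} on $z$ is the inequality $\theta-z\geq0$, where $\theta$ is the value of $z$ at that center. Level cuts on $y$ are defined in the same way.

Let $\xi_y:=\nabla y/y$ and $\xi_z:=\nabla z/z$. At any later center, a ratio cut with slack $s$ has the row
\begin{equation}\label{eq:ratio-row}
\ta=(1+b)\,\xi_y-b\,\xi_z,\qquad\text{where}\quad b:=\frac zs=\frac{1}{\tau y/z-1}.
\end{equation}
A level cut on $z$ has the row $-b\,\xi_z$, again with $b=z/s$. By~\eqref{eq:stationary}, every direction $h$ satisfies
\begin{equation}\label{eq:balance}
\sum_iw_i\,\ta_i^\top h=0 .
\end{equation}
We call this the \emph{balance equation} in direction $h$. We will often use that $1/(e^u-1)\leq1/u$ for $u>0$, and that $\sum_{k\geq1}k^{-(p+1)}\leq2$.

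\subsection{Superlinear dependence on the accuracy}\label{sec:accuracy}

\thmaccuracy*

We first work in the square with coordinates $(z,y)$. The next lemma says that the constraints bounding $z$ from above cannot all be far from the center.

\begin{lemma}\label{lem:near}
Suppose that the system consists of the square and some ratio cuts. Let $B:=z/(1-z)+\sum_jb_j$, where the sum is over the cuts. Then $B\geq1/2$.
\end{lemma}

\begin{proof}
Let $h=(z,0)$, and let $w_0=\|\xi_z\|^p$ be the weight of the lower face of $z$. That face has $\ta^\top h=1$. The other values $\ta_i^\top h$ are nonpositive and sum to $-B$. All weights are at most one, so the balance equation gives $w_0\leq B$. Since $p\geq2$, \eqref{eq:stationary} also gives $\|h\|_{M^{-1}}^2\leq w_0^{1-2/p}+B^2$. By Cauchy--Schwarz,
\[
1=(\xi_z^\top h)^2\leq w_0^{2/p}\|h\|_{M^{-1}}^2\leq w_0+B^2\leq B+B^2 . \qedhere
\]
\end{proof}

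\begin{proposition}\label{prop:plane}
If $L$ is large enough in terms of $p$, then the adversary can make $\Omega(L^{1+1/(p+1)})$ cuts in the square and leave a polygon that contains a square of side greater than $2\eps$.
\end{proposition}

\begin{proof}
The adversary proceeds in two stages.

\emph{Stage 1.} Make ratio cuts, with parameters $1=\tau_1>\tau_2>\cdots$. Stop when some $\tau_k\leq e^{-L/4}$, or when $\lceil L^2\rceil$ cuts have been made. We claim that
\begin{equation}\label{eq:tau}
\tau_k\geq8^{-k}\qquad\text{and}\qquad\tau_k\geq\frac{\tau_{k-1}}{2k+1}\quad(k\geq2).
\end{equation}
Consider the center at which cut $k$ is made, so that $z\leq z/y=\tau_k$. Suppose that the first bound holds for all $j<k$ and fails for $k$. Then $z/(1-z)\leq1/7$ and $b_j\leq1/(8^{k-j}-1)$. This gives $B<1/2$, contradicting Lemma~\ref{lem:near}. For the second bound, note that each of the $k$ terms of $B$ is at most $1/(\tau_{k-1}/\tau_k-1)$, and apply Lemma~\ref{lem:near} again.

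By~\eqref{eq:tau}, all cuts of this stage have $\tau_j\geq\tau_*:=e^{-L/4}/(2L^2+3)$. If $\lceil L^2\rceil$ cuts were made, we have enough cuts and skip Stage 2. Otherwise, every later center has $z/y\leq e^{-L/4}$.

Let $\mu:=\lfloor L/20\rfloor$. The first $\mu$ cuts have $\tau_j\geq8^{-\mu}\geq e^{-L/8}$. At every later center they therefore satisfy $b_j\leq1/(e^{L/8}-1)\leq1/\mu$. The total weight is $2$, so one of them has weight at most $2/\mu$. Using~\eqref{eq:ratio-row} for that cut and $\|\xi_z\|\leq1$, we get $\|\xi_y\|\leq(2/\mu)^{1/p}+1/\mu$. Hence
\begin{equation}\label{eq:multiplicity-plane}
\|\xi_y\|^p\leq2^{p+1}/\mu .
\end{equation}

\emph{Stage 2.} Let $\delta:=8\mu^{-1/(p+1)}$. Make $\lfloor L/(4\delta)\rfloor=\Omega(L^{1+1/(p+1)})$ level cuts $y\leq\theta_k$. We show by induction that $\theta_k\geq\frac14e^{-k\delta}$. Suppose instead that $y<\frac14e^{-k\delta}$ at the center where cut $k$ is made.

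We use the balance equation in direction $h=(z,y)$. The two lower faces and the ratio cuts all have $\ta^\top h=1$; let $W_0$ be their total weight. The upper face of $y$ and the level cuts are parallel, so their total weight is at most one. Since $z\leq1/2$, the upper face of $z$ weighs no more than its lower face, and so at most $W_0$. The total weight is $2$, and therefore $W_0\geq1/2$.

On the other side, the upper face of $z$ contributes at most $z/(1-z)\leq1/10$. A constraint with row $-b\,\xi_y$ contributes $b^{p+1}\|\xi_y\|^p$. Here $b\leq1$ for the upper face of $y$, and $b\leq1/(\delta(k-j))$ for the $j$th level cut. By~\eqref{eq:multiplicity-plane},
\[
W_0\leq\frac1{10}+\frac{2^{p+1}}{\mu}\Big(1+2\delta^{-(p+1)}\Big)=\frac1{10}+\frac{2^{p+1}}{\mu}+\frac{2}{4^{p+1}}<\frac12
\]
for large $L$. This is a contradiction.

All level cuts thus have $\theta_k\geq\theta_*:=\frac14e^{-L/4}$. The final polygon contains the rectangle $[0,\tau_*\theta_*/2]\times[\theta_*/2,\theta_*]$. For large $L$, both of its sides exceed $2e^{-L}$.
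\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-accuracy}]
Form $\lfloor n/2\rfloor$ disjoint pairs of coordinates, and apply Proposition~\ref{prop:plane} to one pair after another. The system is always a product. Concatenating the minimizers of the factors, with $M$ block diagonal, gives a stationary pair. By Proposition~\ref{prop:growth}(iii) this pair is the minimizer, so the factors do not interact. Lemma~\ref{lem:adversary} completes the proof.
\end{proof}

\subsection{Superlinear dependence on the dimension}\label{sec:dimension}

\thmdimension*

We first describe the adversary. Assume $L\geq10$, and let $D\geq1$ be an integer that we choose at the end. Set
\[
\kappa:=\lceil20\cdot96^{p+1}\rceil,\qquad J:=\kappa D,\qquad R:=\lfloor D^{p/2}\rfloor,\qquad Z_*:=\tfrac18e^{-L/2}.
\]
We reserve $D$ coordinates $y_1,\dots,y_D$. We split the other coordinates into \emph{blocks} of size $J$ and ignore any that are left over. At any time one block is \emph{active}. When a block is clear from the context, $z$ denotes the mean of its coordinates.

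The adversary plays rounds $r=1,\dots,R$. In round $r$ it makes $D$ ratio cuts $\tau y_i-z\geq0$ on the active block, one for each $i=1,\dots,D$. Define
\[
\delta_r: = r^{-1/(p+1)},\qquad d_r:=\delta_r/16,\qquad Z_r:=\tfrac18\exp\Big(-\sum_{r'}\delta_{r'}\Big),
\]
where the sum is over the rounds $r'\leq r$ played on the block used in round $r$. If playing round $r$ on the active block would give $Z_r<Z_*$, the adversary first \emph{retires} that block and activates a new one. To retire a block, it makes level cuts on $z$ until one of them has $\theta\leq Z_*/4$. In particular, $Z_*\leq Z_r\leq1/8$ for every $r$.

We will prove by induction over the cuts that the following invariant holds.
\begin{equation}\label{eq:invariant}
\text{Every ratio cut made in round $r$ has }\tau\geq(1+d_r)Z_r .
\end{equation}

\paragraph{Blocks.}
The system is invariant under permutations of the coordinates within a block, and the minimizer is unique. So at every center all coordinates of a block equal $z$, its lower faces have a common weight $w^-$, and its upper faces have a common weight $w^+$. Let $\nu:=2/\sqrt J$. Since $\kappa\geq1600$ and $p\geq2$,
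\begin{equation}\label{eq:nu}
R\,\nu^p\leq(2/\sqrt\kappa)^p\leq4^{-p}/24 .
\end{equation}

\begin{lemma}\label{lem:blocks}
At every center, $y_i\geq1/2$ for all $i$, and every block satisfies $z\leq1/2$ and $\|\xi_z\|\leq\nu$. Moreover, if $z\leq1/4$, then
\begin{equation}\label{eq:resistance}
\sum_{j}w_jb_j\geq J/6,
\end{equation}
where the sum is over the ratio cuts and level cuts on that block.
\end{lemma}

\begin{proof}
No cut has a negative coefficient on $y_i$. The balance equation in that coordinate therefore gives $(1-y_i)^{-(p+1)}\geq y_i^{-(p+1)}$, and so $y_i\geq1/2$. No cut has a positive coefficient on a block, and the same argument gives $z\leq1/2$. Hence $w^+\leq w^-$.

Apart from the $2J$ faces of the block $\B$, all normals are constant on $\B$. They lie in a subspace of dimension $n-J+1$. By Lemma~\ref{lem:weights}(i), $J(w^-+w^+)\geq J-1$, and so $w^-\geq1/4$. The vector $\xi_z$ is the mean of the rows $\ta_k$ of the lower faces of $\B$. By~\eqref{eq:stationary} and Cauchy--Schwarz,
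\[
M^{-1}\succeq\frac14\sum_{k\in\B}\ta_k\ta_k^\top\succeq\frac J4\,\xi_z\xi_z^\top,
\]
which gives $\|\xi_z\|^2\leq4/J$. Finally, the balance equation in direction $z\ones_\B$ reads $\sum_jw_jb_j=Jw^--Jw^+z/(1-z)$. For $z\leq1/4$, this is at least $\frac23Jw^-\geq J/6$.
\end{proof}

\begin{lemma}\label{lem:retire}
Suppose that the ratio cuts on a block satisfy~\eqref{eq:invariant}. Then every level cut made while retiring it has $\theta\geq Z_*/8$. After it is retired, its ratio cuts have $b\leq1$ at every center.
\end{lemma}

\begin{proof}
A ratio cut on the block has $s+z=\tau y_i\geq Z_*/2$. While the block is being retired, an earlier level cut has $s+z=\theta>Z_*/4$. If a center in this period had $z<Z_*/8$, then all cuts on the block would have $b\leq1$. Their normals lie in a subspace of dimension $D+1$, so $\sum_jw_jb_j\leq D+1<J/6$. This contradicts~\eqref{eq:resistance}. After retirement $z\leq Z_*/4$, so every ratio cut has $s\geq Z_*/4\geq z$.
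\end{proof}

\paragraph{Groups.}
Let the \emph{group} $\G_i$ consist of the lower face of $y_i$ and all ratio cuts that involve $y_i$, on any block. The row of the lower face has the form~\eqref{eq:ratio-row} with $b=0$. Define
\[
\nu_i:=\|\xi_{y_i}\|,\qquad\chi_i:=\frac{y_i}{1-y_i}\geq1,\qquad F_i:=\sum_{j\in\G_i}w_j(1+b_j),\qquad S_i:=\sum_{j\in\G_i}(1+b_j)^{p+1}.
\]

\begin{lemma}\label{lem:groups}
At every center queried in round $r$, and for every $i$,
\[
F_i=\nu_i^p\chi_i^{p+1},\qquad\frac12\leq F_i\leq2^pS_i\,(\nu_i^p+\nu^p),\qquad\text{and}\qquad\nu_i^p\leq\frac2r .
\]
\end{lemma}

\begin{proof}
The upper face of $y_i$ has the row $-\chi_i\xi_{y_i}$ and the weight $(\chi_i\nu_i)^p$. So the first claim is the balance equation in the direction that scales $y_i$.

The constraints outside $\G_i$, other than that upper face, do not involve $y_i$. By Lemma~\ref{lem:weights}(i), $w(\G_i)+(\chi_i\nu_i)^p\geq1$. Both terms are at most $F_i$, so $F_i\geq1/2$. By~\eqref{eq:ratio-row} and Lemma~\ref{lem:blocks}, every $j\in\G_i$ has $w_j\leq(1+b_j)^p(\nu_i+\nu)^p$. This gives the upper bound on $F_i$.

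If $\nu_i\leq2\nu$, the last claim follows from~\eqref{eq:nu}. Suppose that $\nu_i>2\nu$. A row in $\G_i$ then has norm at least $(1+b)\nu_i-b\nu\geq\nu_i$. It is also a positive multiple of $\xi_{y_i}-\frac{b}{1+b}\xi_z$, where the second term has less than half the norm of the first. So its angle with $\xi_{y_i}$ has squared cosine at least $3/4$. The group has at least $r$ members, and Lemma~\ref{lem:weights}(ii) gives $\frac34r\nu_i^p\leq1$.
\end{proof}

We can now establish the invariant. The first step shows that the $D$ groups together are too weak to push the active block below $Z_r$. The second shows that no single group can push $y_i$ too close to $1$.

\begin{lemma}\label{lem:invariant}
Invariant~\eqref{eq:invariant} holds.
\end{lemma}

\begin{proof}
Consider a center queried in round $r$, and assume that all earlier cuts satisfy~\eqref{eq:invariant}. Write $\delta=\delta_r$, $d=d_r$, and $Z=Z_r$, and let $z$ refer to the active block. Note that $\delta^{-(p+1)}=r$.

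Let $S_i'$ be the part of $S_i$ that comes from the lower face and from the $r-1$ cuts of earlier rounds. We first show that
\begin{equation}\label{eq:old}
z/y_i\leq(1+d)Z\quad\Longrightarrow\quad S_i'\leq3\cdot2^{p+1}r .
\end{equation}
Indeed, the lower face and the cuts on retired blocks have $b\leq1$, by Lemma~\ref{lem:retire}. The sequence $(\delta_r)$ is decreasing, so a cut on the active block from round $r-k$ has $\tau\geq(1+d)Ze^{k\delta}$. Hence it has $b\leq1/(k\delta)$. Using $1+b\leq2\max\{1,b\}$, we get $S_i'\leq2^{p+1}(r+2\delta^{-(p+1)})$, which is~\eqref{eq:old}.

\emph{Step 1: $z\geq Z$.} Suppose that $z<Z$. We bound each $F_i$ using Lemma~\ref{lem:groups}.

If $y_i\leq1/(1+d/2)$, then $\chi_i\leq2/d=32/\delta$, and so $F_i\leq2\cdot32^{p+1}$.

Otherwise $z/y_i<(1+d/2)Z$, and~\eqref{eq:old} applies. The group contains at most one cut from the current round. That cut has $\tau\geq(1+d)Z$, so
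\[
1+b=\frac{1}{1-z/(\tau y_i)}\leq\frac{1+d}{d/2}\leq\frac3d=\frac{48}{\delta}.
\]
Hence $S_i\leq(3\cdot2^{p+1}+48^{p+1})r\leq2\cdot48^{p+1}r$. Since $\nu_i^p+\nu^p\leq3/r$, we obtain $F_i\leq3\cdot96^{p+1}$.

The active block carries only ratio cuts. For these cuts we conclude that
\[
\sum_jw_jb_j\leq\sum_{i\in[D]}F_i\leq3\cdot96^{p+1}D<J/6 .
\]
As $z<Z\leq1/8$, this contradicts~\eqref{eq:resistance}.

\emph{Step 2: the new cut.} Let $i$ be the index of the cut about to be made. Its parameter is $\tau=z/y_i$, and $S_i=S_i'$. Suppose that $z/y_i<(1+d)Z$. By Step 1 we have $y_i>1/(1+d)$, so $\chi_i>1/d=16/\delta$. Therefore
\[
F_i=\nu_i^p\chi_i^{p+1}>16^{p+1}r\,\nu_i^p .
\]
On the other hand, Lemma~\ref{lem:groups}, \eqref{eq:old}, and~\eqref{eq:nu} give
\[
F_i\leq6\cdot4^pr\,(\nu_i^p+\nu^p)\leq6\cdot4^pr\,\nu_i^p+\frac14\leq6\cdot4^pr\,\nu_i^p+\frac{F_i}2 .
\]
So $F_i\leq12\cdot4^pr\,\nu_i^p$, a contradiction.
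\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-dimension}]
By Lemmas~\ref{lem:retire} and~\ref{lem:invariant}, every ratio cut has $\tau\geq Z_*$ and every level cut has $\theta\geq Z_*/8$. So the polytope always contains the box in which $y_i\in[\frac12,1]$ for all $i$ and the other coordinates lie in $[0,Z_*/8]$. Since $L\geq10$, we have $Z_*/8>2\eps$. Lemma~\ref{lem:adversary} therefore applies at all times. In particular, Theorem~\ref{thm:upper} shows that every retirement ends after finitely many cuts. If there are enough blocks to play all $R$ rounds, then $T_p(n,\eps)\geq DR$.

Over the rounds played on a retired block, the $\delta_r$ sum to at least $L/2-1\geq L/4$. Over all rounds they sum to at most $\frac32R^{p/(p+1)}$. So the adversary uses at most $1+6R^{p/(p+1)}/L$ blocks. Now set
\[
\alpha:=\frac{p^2+2p+2}{2p+2}>1,\qquad c:=\frac1{100\kappa},\qquad D:=\big\lfloor c\,(nL)^{1/\alpha}\big\rfloor .
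\]
If $D=0$, then $nL$ is bounded in terms of $p$, and the claim follows from Theorem~\ref{thm:lower-accuracy}. Assume that $D\geq1$. The hypothesis of the theorem reads $L\leq n^{\alpha-1}$, so $D\leq cn$. Moreover, $DR^{p/(p+1)}\leq D^\alpha\leq cnL$. The number of blocks used is thus at most
\[
1+\frac{6cn}{D}\leq\frac{7cn}{D}\leq\frac{n}{2\kappa D}\leq\Big\lfloor\frac{n-D}{J}\Big\rfloor,
\]
and the right side is the number of blocks available. We conclude that
\[
T_p(n,\eps)\geq DR\geq\tfrac12D^{1+p/2}\geq c_p\,(nL)^{\frac{(p+1)(p+2)}{p^2+2p+2}}=c_p\,(nL)^{1+\frac{p}{p^2+2p+2}} . \qedhere
\]
\end{proof}

It remains to combine the three theorems.

\cormain*

\begin{proof}
Since $L\geq1$, we have $L+\frac1p\ln n\leq Ln^{1/p}$. Also $(1+\frac1p)(1+\frac2p)\leq1+\frac4p$ for $p\geq2$. So the upper bound follows from Theorem~\ref{thm:upper}. If $p\geq\ln(enL)$, then $L+\frac1p\ln n\leq2L$ and $(nL)^{2/p}\leq e^2$, and the same theorem gives $T_p(n,\eps)=O(nL)$.

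For the lower bound, suppose first that $L\leq n^{2/3}$. Then Theorem~\ref{thm:lower-dimension} applies, and $p/(p^2+2p+2)\geq2/(5p)$. Otherwise $L\geq(nL)^{2/5}$. We then use Theorem~\ref{thm:lower-accuracy} together with $2/(5(p+1))\geq1/(4p)$.
\end{proof}

\section{Conclusion}

We have shown that the volumetric cutting plane method is polynomial when it keeps every cut, and that deleting constraints saves a polynomial factor in the worst case. Replacing leverage scores by $\ell_p$-Lewis weights reduces this loss to $(nL)^{\Theta(1/p)}$ for fixed $p\geq2$, and it removes the loss once $p$ is logarithmic in $nL$.

The exact complexity for a fixed $p$ remains open. For the volumetric center, the exponent of $n$ at constant accuracy lies between $6/5$ and $2$. The exponent of $\log(1/\eps)$ in a fixed dimension $n\geq2$ lies between $4/3$ and $2$.

\appendix

\section{Technical lemmas}\label{app:technical}

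This appendix proves the inequalities for $\omega(u)=u-\ln(1+u)$ used in Sections~\ref{sec:potential} and~\ref{sec:upper}.

\begin{lemma}\label{lem:omega}
The function $\omega$ is increasing on $[0,\infty)$, and the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item $\omega(u)\geq\omega(|u|)$ for all $u>-1$.
\item $\omega(cu)\geq c^2\omega(u)$ for all $u\geq0$ and $c\in[0,1]$.
\item $\omega(u)\geq u^2/3$ for all $u\in[0,\frac12]$.
\item $\frac1q\,\omega(r^q-1)\geq\frac16\min\{q,1\}$ for all $q>0$ and $r\in(0,\frac12]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity follows from $\omega'(u)=u/(1+u)$. Parts (i)--(iii) follow from the formula
\[
\omega(u)=u^2\int_0^1\frac{s}{1+su}\,ds,
\]
in which the integral is decreasing in $u$ and is at least $1/3$ for $u\leq1/2$. For (iv), concavity in $q$ gives $1-e^{-qs}\geq\min\{q,1\}(1-e^{-s})$ for $s\geq0$. Therefore
\[
\frac1q\,\omega(r^q-1)=\int_0^{\ln(1/r)}(1-e^{-qs})\,ds\geq\min\{q,1\}\Big(\ln2-\frac12\Big)\geq\frac{\min\{q,1\}}{6}. \qedhere
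\]
\end{proof}

\end{document}
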